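# Charged Excitations in Double-Layer Quantum Hall Systems: Exact Meron-Pair Energy in the Incommensurate Phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sufficiently strong parallel field drives a phase-coherent double-layer quantum Hall system into a soliton-lattice state. Its charged excitations are pairs of merons, which act as dislocations of the lattice. Their energy has been known only in limiting regimes, with the lattice contribution to the core energy undetermined. We solve this problem in the Pokrovsky–Talapov model for a pair formed by cutting one soliton. Two uniquely solvable integral equations give the force between the merons at every separation and at every field above the transition. At large separation we obtain the energy, including its constant term, as an explicit function of the field. The resulting charge gap approaches its high-field value from below as $1/B_\parallel^2$.

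## I. Introduction

Topological defects control transport in many ordered two-dimensional systems. In a double-layer quantum Hall system at total filling factor one, the vortices of the interlayer phase are merons of charge $\pm e/2$. The activation gap is set by the energy of a pair with opposite vorticities and equal charges.

Yang *et al.* [1] showed that a parallel field drives a Pokrovsky–Talapov transition [2] at a field $B_\parallel^*$. Below it the pair is bound by a string whose tension vanishes at the transition. Above it they treated the gap as roughly constant.

Read [3] found two limiting forms for the pair energy in the incommensurate phase. Just above $B_\parallel^*$, the cheapest pair is made by removing a segment of one soliton. Its energy is then linear in the separation, which gives a square-root cusp in the gap. At large separation the energy is logarithmic, and he neglected the core energy contributed by the lattice. The coefficient of the logarithm follows from the elastic constants, calculated at all fields by Hanna, MacDonald and Girvin [4].

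In this paper we find the energy of the cut soliton at all separations and all $B_\parallel>B_\parallel^*$. The main results are the force law (4.1)–(4.3), the large-separation energy (5.8), and the gap (6.1).

We use the integrability of the elliptic sine-Gordon equation. Borisov and Kiselev applied inverse scattering to vortices and vortex dipoles on a soliton-lattice background [5], but to our knowledge the pair energy has not been obtained. Our boundary condition on the scattering data is a global relation in the sense of Fokas [6]. The idea of turning such data into Bethe-ansatz-type equations, whose variational functional is the classical energy, comes from Refs. [7].

We work classically, at zero temperature and with small meron cores, as in Ref. [1]. Two further limitations should be stated. First, we do not prove that the cut soliton is the cheapest of all pair configurations, so strictly our gap is an upper bound for the model. Second, the additive constant in the energy is fixed by a matching argument whose remainder we do not bound. It passes two independent checks, and the force law does not depend on it.

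## II. Experimental Background

Murphy *et al.* [8] observed that the gap falls quickly with tilt and then levels off. Two lengths govern this behavior. One is the soliton width $\xi=(2\pi\ell^2\rho_s/t)^{1/2}$, where $\ell$ is the magnetic length, $\rho_s$ the stiffness and $t$ the tunneling amplitude. The other is the pair size without tunneling, which in units of $\xi$ is

$$R_0=\frac{e^2}{8\pi\epsilon\rho_s\xi}.\tag{2.1}$$

The estimates of Ref. [1] give $\xi\approx4\ell$ and $R_0\gtrsim2$. A pair is therefore comparable in size to the period of the soliton lattice, and neither limiting form is reliable.

## III. Meron Pairs in the Soliton Lattice

### A. The model

We measure lengths in units of $\xi$ and energies in units of $\rho_s$. Let $\varphi$ be the interlayer phase and $Q\propto B_\parallel$ the wavevector of the tunneling amplitude. Set $q=Q\xi$ and $\theta=qx-\varphi$. The energy density is $\frac12[(\theta_x-q)^2+\theta_y^2]-\cos\theta$, and the transition occurs at $q=4/\pi$.

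Above the transition we define an elliptic modulus $k\in(0,1)$ by

$$\frac{B_\parallel}{B_\parallel^*}=\frac{\pi q}{4}=\frac{E}{k}.\tag{3.1}$$

Here $K$ and $E$ are the complete elliptic integrals, and $k'=\sqrt{1-k^2}$. We also set

$$\omega_-=k'/k,\qquad \omega_+=1/k,\qquad v(\theta)=2\sqrt{\omega_-^2+\sin^2(\theta/2)} .$$

The mean of $v$ over a period is $q$, so $(v-q)\theta_x$ is the $x$ derivative of a periodic function of $\theta$. Dropping this term and a constant leaves the energy above the ground state,

$$H=\frac12\int d^2r\,\left[(\theta_x-v(\theta))^2+\theta_y^2\right].\tag{3.2}$$

The ground state is the lattice $\Theta(x)$ with $\Theta'=v(\Theta)$ and $\Theta(0)=\pi$. Its period is $L=2kK$.

We cut the soliton at $x=0$ along $|y|<R/2$. In the half-plane $x>0$ this means

$$\theta(0,y)=\pi\quad(|y|>R/2),\qquad \theta(0,y)=2\pi\quad(|y|<R/2),\tag{3.3}$$

and we set $\theta(-x,y)=2\pi-\theta(x,y)$. The field $e^{i\theta}$ is then continuous except at two opposite vortices.

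Let $U(R)$ be the minimum of $H$ with discs of radius $\delta\to0$ removed around the vortices, after subtracting $2\pi\ln(1/\delta)$. The minimizer satisfies $\nabla^2\theta=\sin\theta$. As $R\to0$ the potential becomes negligible on the scale of the pair, and $U(R)-2\pi\ln R\to0$.

### B. Properties of the minimizer

Write $\theta=\Theta(x+u)$, so that the density in (3.2) is $\frac12v^2|\nabla u|^2$. Let $g(y)=\theta_x(0^+,y)$ and $s=y-R/2$.

*Monotonicity.* Truncating $u$ to $[0,L/2]$ lowers $H$, so a minimizer exists with $u$ in this range. Reflecting its cheaper half, we may take it even in $y$.

Now compare $\theta$ with its mirror image in a line $y=y_0>0$. Above that line their boundary values are ordered. If the functions crossed, their pointwise minimum and maximum would also be minimizers there, contradicting the strong maximum principle. Hence $\theta_y\le0$ for $y>0$. Together with $u\ge0$, this gives

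$$g\ge2\omega_+,\qquad g'\le0\qquad(s>0).\tag{3.4}$$

*Vortex region.* Adding the polar angle about the upper vortex to $\theta$ gives a function with constant boundary value and bounded Laplacian. Elliptic regularity then gives

$$g=1/s+g_1+O(|s|^{1/2}).\tag{3.5}$$

Lengthening the cut raises the boundary value from $\pi$ to $2\pi$ on both faces, against the conjugate force $\theta_x-v$. The self-field $1/s$ does no work, and the mean of $v$ on this interval is $q$. This yields the Peach–Koehler force

$$U'(R)=2\pi(q-g_1).\tag{3.6}$$

*Far field.* At large distance $\varrho$, finite energy implies $u,\nabla u\to0$. Multiply the equation $\nabla\cdot(v^2\nabla u)=v\Theta''|\nabla u|^2$ by $u$ times a squared cutoff, and use Poincaré's inequality with $u(0,y)=0$. The energy outside radius $2\varrho$ is then at most a constant times the energy between $\varrho$ and $2\varrho$. By iteration it is $O(\varrho^{-2\alpha})$ for some $0<\alpha<1$.

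To make this pointwise, set $\zeta=\theta_y/\theta_x$ and $\Pi=\frac12v^2(2u_x+|\nabla u|^2)$. The field equation gives $\Pi_x=-\theta_x^2\zeta_y$ and $\Pi_y=\theta_x^2\zeta_x$. Thus $\zeta$ and $\Pi$ obey uniformly elliptic divergence-form equations at large $\varrho$.

For such equations the supremum on a disc is at most a constant times the root mean square on the doubled disc [9]. Therefore

$$u=O(\varrho^{-\alpha}),\qquad \nabla u=O(\varrho^{-1-\alpha}).\tag{3.7}$$

## IV. Exact Force Between Merons

The operator $-\partial_x^2+\cos\Theta$ has spectrum $\omega^2$, with $\omega$ in the closure of $\mathcal C=(0,\omega_-)\cup(\omega_+,\infty)$. We call the two intervals the *band* and the *upper branch*. Define

$$r(\omega)=\left|(\omega^2-\omega_-^2)(\omega^2-\omega_+^2)\right|^{1/2},\qquad w(\sigma)=r(i\sigma).$$

The unknowns are a function $Y(\omega)>-1$ on $\mathcal C$ and a function $\chi(\sigma)$ for $\sigma>0$. Put $n=|\ln(1+Y)|$ and $\lambda=\ln(1+e^\chi)$. We will show that, for every $R>0$ and $0<k<1$, the equations

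$$Y(\omega)=\frac{\omega_+-\omega}{\omega_++\omega}\exp\left[-\omega R+\frac{2\omega}{\pi}\int_0^\infty\frac{\lambda(\sigma)\,d\sigma}{\sigma^2+\omega^2}\right],\tag{4.1}$$

$$\chi(\sigma)=\chi_0(\sigma)-\frac{2w}{\pi\sigma}\int_{\mathcal C}\frac{\omega^2n\,d\omega}{r\,(\omega^2+\sigma^2)},\qquad 
\chi_0=\frac{2w}{\sigma}\int_{\omega_-}^{\omega_+}\frac{\omega^2\,d\omega}{r\,(\omega^2+\sigma^2)}\tag{4.2}$$

have exactly one solution with $\int_{\mathcal C}(1+\omega^2)n\,d\omega/r$ and $\int\lambda\,d\sigma/(1+\sigma^2)$ finite. The force is

$$\boxed{\,U'(R)=\frac8\pi\int_{\mathcal C}\frac{\omega^2\,n(\omega)}{r(\omega)}\,d\omega\,}\tag{4.3}$$

### A. The scattering problem

The field equation is the compatibility condition for $\Psi_x=M_x\Psi$ and $\Psi_y=M_y\Psi$, where $\Psi=(f,h)$ and

$$M_x=\frac12\begin{pmatrix}\theta_y/2&\cos(\frac\theta2+\gamma)\\ \cos(\frac\theta2-\gamma)&-\theta_y/2\end{pmatrix},\qquad 
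M_y=\frac12\begin{pmatrix}-\theta_x/2&\sin(\frac\theta2+\gamma)\\ -\sin(\frac\theta2-\gamma)&\theta_x/2\end{pmatrix}.$$

Set $a=\cos\gamma=(\omega_+^2-\omega^2)^{1/2}$ and $b=\sin\gamma=(\omega^2-\omega_-^2)^{1/2}$. We take $\omega$ in the first quadrant $\mathcal Q$, with $\mathrm{Re}\,a>0$ and $\mathrm{Re}\,b>0$. On the perfect lattice $M_y$ has eigenvalues $\mp\omega/2$.

On the line $x=0$ the equations reduce to

$$f'=-\tfrac g4f+\tfrac a2h,\qquad h'=\tfrac g4h-\tfrac a2f\qquad(|y|>R/2),\tag{4.4}$$

$$f'=-\tfrac g4f-\tfrac b2h,\qquad h'=\tfrac g4h-\tfrac b2f\qquad(|y|<R/2).\tag{4.5}$$

By (3.7) there is a solution of both Lax equations that approaches a perfect-lattice solution as $y\to+\infty$. We normalize it on $x=0$ by

$$\Psi\simeq\left((\omega_++\omega)^{1/2},\;a(\omega_++\omega)^{-1/2}\right)e^{-\omega s/2}.$$

Near the upper vortex, the singular part of $M_xdx+M_ydy$ is $-\frac14\,\mathrm{diag}(1,-1)\,d\ln(\text{distance})$. Hence

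$$f\simeq f_*|s|^{-1/4},\qquad h\simeq a\,h_*|s|^{1/4},$$

with the same coefficients on both sides of the vortex. The functions $f_*$ and $h_*$ are analytic for $\mathrm{Re}\,\omega>0$ and real for real $\omega$.

Let $(f_0,h_0)$ be the value of $\Psi$ at the origin. A tilde will denote the solution with $b$ replaced by $-b$. The two functions we need are

$$P=\frac{\omega_++\omega}{\omega}f_*h_*,\qquad \tau=\frac{f_0^2+h_0^2}{2\omega}\,e^{-\omega R/2}.\tag{4.6}$$

### B. Absence of reflection

Take $\omega=i\sigma$, so that $\gamma$ is positive imaginary. Let $\Psi_\pm\propto e^{\mp\omega y/2}$ be the perfect-lattice solutions, with $\Psi\simeq\Psi_+$ as $y\to+\infty$. As $y\to-\infty$ write $\Psi\simeq c_+\Psi_++c_-\Psi_-$. The coefficients are independent of $x$.

On a distant vertical line, pass to the eigenbasis of the perfect-lattice matrix evaluated at $x+u$. The remaining coupling is $O(|\nabla u|)$, and its integral over $y$ tends to zero by (3.7). So $c_+=1$, and $c_-f_-/f_+\to0$ as $x\to\infty$.

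The first Lax equation gives $\partial_x\ln(f_+/f_-)=-\omega\cot(\Theta/2+\gamma)$, whose real part is negative. Therefore $c_-=0$.

If $(f,h)(y)$ solves the system with parameter $\gamma$, then $(h,f)(-y)$ solves it with $-\gamma$. Complex conjugation also reverses $\gamma$ when $\omega=i\sigma$. Comparing solutions at $y\to-\infty$, we find

$$(f_0,h_0)=e^{\omega R/2}(\bar h_0,\bar f_0)\qquad(\omega=i\sigma),\tag{4.7}$$

$$f_0\tilde f_0-h_0\tilde h_0=2\omega\,e^{\omega R/2}.\tag{4.8}$$

Equation (4.8) is the Wronskian of $\Psi$ with $(\tilde h,\tilde f)(-y)$. It extends to all of $\mathcal Q$ by analyticity.

On the imaginary axis, (4.4) conserves $\mathrm{Im}\,\bar fh=-\sigma$, and (4.5) conserves $\mathrm{Re}\,\bar fh$. With (4.7) this gives

$$\tau=\frac{a\,\mathrm{Re}(\bar f_*h_*)}{i\sigma},\qquad |P|^2=1+|\tau|^2\qquad(\omega=i\sigma).\tag{4.9}$$

For the real axis we use the identity

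$$(f^2+h^2)(\tilde f^2+\tilde h^2)=(f\tilde f-h\tilde h)^2+(f\tilde h+h\tilde f)^2 .$$

The combination $f\tilde h+h\tilde f$ is constant along the cut and equals $2af_*h_*$. At the origin, $(\tilde f,\tilde h)$ equals $(\bar f,\bar h)$ on the band and $(\bar f,-\bar h)$ on the upper branch. Using (4.8), we obtain

$$|\tau|^2=1+Y,\qquad Y\equiv\frac{\omega_+-\omega}{\omega_++\omega}\,P^2e^{-\omega R}\qquad(\omega\in\mathcal C).\tag{4.10}$$

### C. Absence of zeros

Inside $\mathcal Q$, Eq. (4.4) gives

$$\mathrm{Im}(\bar f_*h_*)=\tfrac12\,\mathrm{Im}(a^2)\int_0^\infty|h/a|^2\,ds<0 .$$

For real $\omega>0$, the ratio $z=h/(af)$ obeys $2z'=gz-1-a^2z^2$. Since $g\ge2\omega_+$, the interval $0<z\le1/(\omega_++\omega)$ is preserved as $y$ decreases. So $f_*$ and $h_*$ are positive, and they stay bounded away from zero as $\omega\to0^+$. Thus $P$ has no zeros.

On the imaginary axis consider $\mathcal L=a(|f|^2+|h|^2)-g\,\mathrm{Re}\,\bar fh$ for $s>0$. It satisfies

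$$\mathcal L'=-g'\,\mathrm{Re}\,\bar fh,\qquad \mathcal L(\infty)=2\sigma^2 .$$

At infinity $\mathrm{Re}\,\bar fh=\omega_+>0$. Suppose it first vanishes at some $s$, coming in from infinity. Then (3.4) gives $\mathcal L\le2\sigma^2$ there. But at that point $\mathcal L\ge2a|\mathrm{Im}\,\bar fh|=2a\sigma>2\sigma^2$, a contradiction. Close to the vortex $|f|>|h|$, so $\mathrm{Re}\,\bar fh$ increases toward the vortex, and its limit is strictly positive.

It follows that $\arg(ah_*/f_*)$ is a bounded harmonic function in $\mathcal Q$ with boundary values in $[-\pi/2,0]$. Hence $\mathrm{Re}\,\bar fh>0$ at the vortex for every $\omega\in\mathcal Q$. Along the cut,

$$(\mathrm{Re}\,\bar fh)'=-\tfrac12\,\mathrm{Re}\,b\;(|f|^2+|h|^2),$$

so $\mathrm{Re}\,\bar f_0h_0>0$. This also holds on the boundary of $\mathcal Q$ away from $\omega=0$. Since $|f^2+h^2|\ge2|\mathrm{Re}\,\bar fh|$, the function $\tau$ has no zeros.

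We also need the phase of $\tau$. It is positive on $[\omega_-,\omega_+]$. On the upper branch $a$ is negative imaginary, and the transfer matrix from the vortex to the origin has positive entries. Therefore $\mathrm{Im}\,\tau<0$ there.

### D. The integral equations

At large $\omega$ only the region near the vortex matters. With $g=1/s+g_1$, Eq. (4.4) becomes

$$h''=\left[\frac{\kappa^2}{4}-\frac{3}{16s^2}+\frac{g_1}{8s}\right]h,\qquad \kappa^2=\frac{g_1^2}{4}-a^2\simeq\omega^2 .$$

The decaying solution is the Whittaker function $W_{-p,1/4}(\kappa s)$ with $p=g_1/8\kappa$. Its small-argument expansion [10] gives $h_*/f_*=\Gamma(\frac14+p)/[2\kappa^{1/2}\Gamma(\frac34+p)]$. The remainder in (3.5) changes this ratio by a relative amount $o(1/\omega)$. Thus

$$P\to\sqrt2,\qquad \frac{h_*}{f_*}=\frac{\Gamma(1/4)}{2\Gamma(3/4)\,\omega^{1/2}}\left[1-\frac{\pi g_1}{8\omega}+o(\omega^{-1})\right].\tag{4.11}$$

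By (4.5), $\tau$ grows at most as a power of $\omega$.

At small $\omega$ we treat $g-2\omega_+$ as a perturbation. The kernel of the Volterra equation is bounded by a constant times $\min(1+s,1/|\omega|)$. With (3.7), this bounds $\ln|P|$ and $\ln|\tau|$ above by $O(|\omega|^{\alpha-1})$.

Define $\chi(\sigma)=\ln|\tau(i\sigma)|^2$. By (4.9), $\ln|P|^2$ has boundary values $\lambda$. It equals their Poisson integral, apart from possible multiples of $\mathrm{Re}\,\omega$ and $-\mathrm{Re}(1/\omega)$. The first is excluded by (4.11), and the second by the lower bound on $f_*h_*$ as $\omega\to0^+$. Substitution in (4.10) gives (4.1).

Next let $F=\ln\tau+i\pi/2$, with the branch that is real on the imaginary axis. By reflection $F$ is analytic in the upper half-plane. Equations (4.9)–(4.11) show that $|\tau|\to1$ on both axes, so the growth bound implies $F\to0$ at infinity. Because $\mathrm{Im}\,\tau<0$ on the whole upper branch, $\mathrm{Im}\,F=\pi/2$ on $(\omega_-,\omega_+)$.

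Let $\hat r\simeq\omega^2$ be the analytic branch of $r$. It equals $-r$ on the band, $ir$ between the branches, and $r$ on the upper branch. Therefore

$$\mathrm{Re}\,\frac{\omega^2F}{\hat r}=-\frac{\omega^2n}{2r}\ \text{ on }\mathcal C,\qquad 
\mathrm{Re}\,\frac{\omega^2F}{\hat r}=\frac{\pi\omega^2}{2r}\ \text{ on }(\omega_-,\omega_+).$$

The factor $\omega^2$ removes any $1/\omega$ singularity of $F$ at the origin. Poisson's formula at $\omega=i\sigma$, where $\hat r=-w$, now gives (4.2).

To find the force we compare two expansions at large $\sigma$. By (4.9), $|\tau|=\cot|\arg(h_*/f_*)|$, so (4.11) gives $\chi\simeq\pi g_1/2\sigma$. In (4.2) we use $\int_{\omega_-}^{\omega_+}\omega^2d\omega/r=E/k=\pi q/4$. The result is

$$g_1=q-\frac4{\pi^2}\int_{\mathcal C}\frac{\omega^2n}{r}\,d\omega ,$$

and (3.6) becomes (4.3).

It remains to prove uniqueness. Introduce the measures $d\mu=\omega\,d\omega/r$ and $d\tilde\mu=\sigma\,d\sigma/w$. Both integral operators then have the same kernel, $2\omega w/[\pi\sigma(\omega^2+\sigma^2)]$, with opposite signs. The differences between two solutions therefore satisfy

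$$\int\delta n\;\delta\!\ln|Y|\;d\mu+\int\delta\lambda\;\delta\chi\;d\tilde\mu=0 .$$

The stated integrability conditions justify the exchange of integrals. Both integrands are nonnegative, so the solutions coincide.

## V. Energy of the Pair

### A. Variational form

Let $\chi[n]$ denote the right side of (4.2). Define

$$M(\chi)=\int_0^\chi\ln(1+e^x)\,dx,\qquad \beta=\omega R-\ln\left|\frac{\omega_+-\omega}{\omega_++\omega}\right| .$$

Let $S(n)=\mathrm{Li}_2(e^{-n})-\pi^2/6$ on the upper branch, and the same expression plus $n^2/2$ on the band. Then $S'(n)=\ln|Y|$. Equation (4.1) is the stationarity condition, over $n\ge0$, of the convex functional

$$\mathcal W[n]=\int_{\mathcal C}[S(n)+\beta n]\,d\mu+\int_0^\infty M(\chi[n])\,d\tilde\mu .\tag{5.1}$$

Since $\partial_R\mathcal W=\int\omega n\,d\mu$, Eq. (4.3) shows that $U-\frac8\pi\mathcal W_{\min}$ is independent of $R$.

### B. Small separations

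This subsection contains the matching argument. At $R=0$ the equations are solved by the perfect lattice, for which $\tau=\omega_+/\omega$ and $n_0=2|\ln(\omega/\omega_+)|$. Cut off both integrals in (5.1) at $\Lambda\gg1/R$, replace $M$ by $M+\pi^2/12$, and call the result $\mathcal W_R^\Lambda$.

In $\mathcal W_R^\Lambda[n]-\mathcal W_0^\Lambda[n_0]$ the terms linear in $n-n_0$ cancel. What remains is $R\int\omega n\,d\mu$, together with the Taylor remainders of $S$ and $M$ beyond first order. As $R\to0$ there are three frequency ranges:

- At fixed frequency the solution tends to $n_0$, and the remainders vanish.
- Between $\omega_+$ and $1/R$, both $1+Y$ and $e^\chi$ are small, and so are the remainders.
- At frequencies of order $1/R$ and above, the equations and the remainders no longer contain $k$.

At the highest frequencies the two remainders tend to $\pi^2/6$ and $\pi^2/12$. The difference therefore tends to $\frac{\pi^2}{4}\ln(\Lambda R)$ plus a pure number. Multiplied by $8/\pi$, this reproduces $U\simeq2\pi\ln R$.

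To evaluate $\mathcal W_0^\Lambda[n_0]$, put $x=\omega/\omega_+$ and integrate

$$\left[\mathrm{Li}_2(x^{-2})-2\ln(-ix)\ln\frac{x-1}{x+1}\right]\frac{\omega\,d\omega}{\hat r}$$

around $\mathcal Q$. In the real part, the imaginary axis gives the $\tilde\mu$ integral. The upper branch gives the integrand $S+\beta n_0+\pi^2/6$, and the band gives $S+\beta n_0+5\pi^2/6$. The interval between them contributes $-\pi N(k)$, where

$$N(k)=\int_0^{\pi/2}\ln\frac{1+\sqrt{1-k^2\sin^2\phi}}{1-\sqrt{1-k^2\sin^2\phi}}\,d\phi .$$

The $\mu$ measures of the upper branch and the band are $\ln2\Lambda$ and $l=\ln[(1+k')/k]$. Hence

$$\mathcal W_0^\Lambda[n_0]=\pi N-\tfrac{\pi^2}{6}\ln2\Lambda-\tfrac{5\pi^2}{6}\,l .$$

Using $\int_0^\Lambda d\tilde\mu=\ln2\Lambda-l$, we arrive at

$$U(R)=\frac8\pi\mathcal W_{\min}(R)+6\pi\ln\frac{1+k'}{k}-8N(k)+c_1\tag{5.2}$$

for all $R$. The pure number $c_1$ is found below.

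### C. Large separations

Set $\eta=k'K/k$, so that $\chi_0=2\eta/\sigma+O(\sigma)$ at small $\sigma$. For large $R$, the function $n$ concentrates below $\omega_*=(8\eta/\pi R)^{1/2}$. There $n$ and $\chi$ are large, and the functional is nearly quadratic.

With $m=1-z^2$, define

$$j(z)=\int_0^{\sqrt m}\frac{x^2dx}{\sqrt{(1-x^2)(m-x^2)}},\qquad X(z)=\int_0^1\frac{x^2dx}{\sqrt{(1-x^2)(m-x^2)}} .$$

The function $j$ is $K-E$ at parameter $m$. It is positive for $0<z<1$ and negative for $z>1$. The functions $j+z$ and $X$ are analytic in the right and upper half-planes respectively, and both vanish at infinity. On the imaginary axis $\mathrm{Re}\,j=X$, and on the real axis $\mathrm{Re}\,X=\max(j,0)$.

Put $n_1=\omega_*R\max[j(\omega/\omega_*),0]$ and $\chi_1=\omega_*R\,X(i\sigma/\omega_*)$. Poisson's formula gives

$$\omega_*R\,j(\omega/\omega_*)=-\omega R+\frac{2\omega}\pi\int_0^\infty\frac{\chi_1\,d\sigma}{\sigma^2+\omega^2},\qquad 
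\chi_1=\frac{2\sigma}\pi\int_0^{\omega_*}\frac{n_1\,d\omega}{\sigma^2+\omega^2}.\tag{5.3}$$

From $X(iZ)=\pi/4Z-\pi/32Z^3+\cdots$, and by direct integration up to $\sigma_0\gg\omega_*$, we find

$$\int n_1\,d\omega=\pi\eta,\qquad \int\omega^2n_1\,d\omega=\frac{\eta^2}{R},\qquad \int_0^{\sigma_0}\chi_1\,d\sigma\simeq\eta\left[\ln\frac{2\pi\sigma_0^2R}{\eta}+1\right].\tag{5.4}$$

We use $n=n_1r/(\omega_-\omega_+)$ as a trial function. Then

$$\chi[n]=\chi_0-\frac{w}{\omega_-\omega_+}\left(\frac{2\eta}\sigma-\chi_1\right).$$

This equals $\chi_1+O(\sigma)$ for $\sigma\le1$, and $\chi_0+O(w/R\sigma^3)$ for $\sigma\gg\omega_*$.

Let $x(\omega)$ be the value of $\ln|Y|$ that (4.1) assigns to this $\chi[n]$. Convexity of $M$ gives

$$0\le\mathcal W[n]-\mathcal W_{\min}\le\int[S(n)+S^*(x)-nx]\,d\mu .\tag{5.5}$$

Here $S^*$ is the Legendre transform of $S$. It equals $-\mathrm{Li}_2(-e^x)$ on the band and $\mathrm{Li}_2(e^x)$ on the upper branch.

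Since $\lambda-\chi_1$ is bounded, (5.3) gives $x=\omega_*Rj+O(1)$ on the band, and the same expression is an upper bound on the upper branch. The integrand in (5.5) is therefore bounded for $\omega<\omega_*$ and decays exponentially beyond. The trial function is accurate to $O(1/R)$.

To evaluate $\mathcal W[n]$, split the $\sigma$ integral at $\sigma_0=R^{-1/4}$. Multiplying the first equation in (5.3) by $\omega n_1$ and integrating gives

$$\int\omega(n_1^2+\omega Rn_1)\,d\omega=\int\chi_1(2\eta-\sigma\chi_1)\,d\sigma .$$

With (5.4), the low-frequency part of $\mathcal W$ is then

$$\frac1{\omega_-\omega_+}\left[\int\omega\left(\tfrac12n_1^2+\omega Rn_1\right)d\omega+\tfrac12\int_0^{\sigma_0}\sigma\chi_1^2\,d\sigma\right]\simeq k'K^2\left[\ln\frac{2\pi\sigma_0^2R}{\eta}+\frac32\right].\tag{5.6}$$

The rest is $I(k)+2k'K^2\ln\{2k'/[k(1+k')\sigma_0]\}$, where

$$I(k)=\int_0^\infty\left[M(\chi_0)-\frac{2\eta^2}{\sigma^2}\right]d\tilde\mu .\tag{5.7}$$

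The neglected terms are $O(\sigma_0^2)+O(1/R\sigma_0^2)$. Adding the two parts and using (5.2), we obtain

$$\boxed{\begin{aligned}U(R)&=2\pi J\ln R+C(k)+O(R^{-1/2}),\qquad J=\frac{4k'K^2}{\pi^2},\\ 
C(k)&=2\pi J\left[\ln\frac{8\pi k'}{kK(1+k')^2}+\frac32\right]+\frac8\pi I(k)+6\pi\ln\frac{1+k'}{k}-8N(k)+c_1.\end{aligned}}\tag{5.8}$$

The coefficient $J$ is the geometric mean of the two elastic constants of the lattice [4], although elasticity theory was not used to derive it. The constant $C(k)$ is the core term left open in Ref. [3].

We fix $c_1$ by letting $k\to0$ at fixed $R/k$. Tunneling then drops out and $U=2\pi\ln R$, so $C(0)=0$. In this limit $N\simeq\pi\ln(4/k)$ and

$$I(0)=\int_0^\infty\frac{\pi^2/12+\mathrm{Li}_2(-e^{-\pi x})}{x(1+x^2)}\,dx=\pi^2\left(3\ln\mathsf A-\tfrac13\ln2-\tfrac38\right),$$

where $\mathsf A$ is Glaisher's constant. The last equality follows by termwise integration, using $\sum_m\mathrm{Ci}(m\pi)/m^2=\pi^2(2\ln\mathsf A-\frac38-\frac16\ln2)$. Thus

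$$c_1=\frac{26\pi}{3}\ln2-24\pi\ln\mathsf A .\tag{5.9}$$

### D. Two checks

No free constant remains, so the $k$ dependence of $C$ can be tested.

*High fields.* In terms of Jacobi functions, with $\sigma=\omega_-\,\mathrm{sc}\,z$, we have

$$\chi_0=2K[Z(z)+\mathrm{cs}\,z\,\mathrm{dn}\,z],\qquad d\tilde\mu=k'\,\mathrm{sc}\,z\,dz .$$

The nome expansions show that $J$ and $I$ change only at order $k^4$. At order $k^2$, the first, third and fourth terms of $C$ contribute $-\pi/2$, $-3\pi/2$ and $+\pi$. So

$$C(k)=-\pi k^2+O(k^4).$$

This can be found independently by first-order perturbation theory in the tunneling. The Fourier transform of a unit vortex at wavevector $q$ has modulus $2\pi/q^2$. Two vortices therefore gain $4\pi/q^2\simeq\pi k^2$, in agreement.

*The critical field.* At $k=1$ we have $J=0$ and $\chi_0=2\,\mathrm{arcsinh}(1/\sigma)$. Then $I=2\pi\mathsf G+\frac72\zeta(3)$ and $N=4\mathsf G$, where $\mathsf G$ is Catalan's constant. This gives

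$$C(1)=\frac{28\zeta(3)}\pi-16\mathsf G+\frac{26\pi}3\ln2-24\pi\ln\mathsf A\approx-3.825 .\tag{5.10}$$

This should be the energy of the two ends of an isolated soliton. Lukyanov and Zamolodchikov [11] conjectured the normalization $\mathbf Z_1(0)$ of the soliton-creating operator in the quantum sine-Gordon model. In their notation the same energy is the limit of $-8\pi\beta^2\ln\mathbf Z_1(0)$ as $\beta\to0$, with soliton mass $1/\pi\beta^2$. Taking this limit in their Eq. (3.1) gives all four terms of (5.10).

## VI. Charge Gap in a Parallel Field

We now add the Coulomb repulsion and restore units. With meron core energy $E_{\rm mc}$ and core radius $R_{\rm mc}$, the gap is

$$\Delta=2E_{\rm mc}+2\pi\rho_s\ln\frac{\xi}{R_{\rm mc}}+\rho_s\min_R\left[U(R)+\frac{2\pi R_0}{R}\right].$$

Let $\Delta_\infty$ be its high-field limit, where $U=2\pi\ln R$. The core parameters cancel in the difference:

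$$\frac{\Delta-\Delta_\infty}{\rho_s}=\min_R\left[U(R)+\frac{2\pi R_0}{R}\right]-2\pi(1+\ln R_0).\tag{6.1}$$

With $U$ given by (5.2), this determines the gap throughout the incommensurate phase. It depends only on $B_\parallel/B_\parallel^*$ and $R_0$, and it includes the intermediate regime of Sec. II.

For large $R_0$ at fixed field, Eq. (5.8) gives

$$\frac{\Delta-\Delta_\infty}{\rho_s}=2\pi(J-1)(1+\ln R_0)-2\pi J\ln J+C(k)+O(R_0^{-1/2}).\tag{6.2}$$

At high fields this reduces to

$$\Delta-\Delta_\infty\simeq-\frac{\pi^3}{4}\,\rho_s\left(\frac{B_\parallel^*}{B_\parallel}\right)^2 ,\tag{6.3}$$

up to a term of order $k^4\ln R_0$. The gap thus rises toward its saturation value. The leading variation comes from the dislocation cores, since the elastic constants alone would give only a $B_\parallel^{-4}$ term.

The logarithmic law (5.8) requires $\omega_*\ll\omega_-$, that is, $R\gg K/k'$. Very close to the transition one must return to (4.1) and (4.2). To logarithmic accuracy they give $n\simeq2\ln(1/\omega)$ on the narrow band. The band then contributes a force $4k'^2\ln(1/k')\simeq2\pi(q-4/\pi)$. This is Read's linear potential, which produces the square-root cusp.

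## VII. Summary

We have obtained the exact force between the ends of a cut soliton in the Pokrovsky–Talapov lattice, at all separations and at all fields above the transition. The energy is the minimum of an explicit convex functional, and its large-separation form includes the previously undetermined dislocation core energy. The known linear and logarithmic potentials are limits of this solution.

For this excitation the field dependence of the gap follows with no adjustable core parameter. Whether another pair geometry can be cheaper at intermediate fields remains open, as do the effects of quantum fluctuations and disorder.
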